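\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Fti}{\mathcal F^{\mathrm{ti}}}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Tro}{\operatorname{Tr}_\Omega}
\newcommand{\td}{\,\mathrm d}

\begin{document}

\title[Persistence and breaking of translational symmetry]
{Persistence and breaking of translational symmetry in the BCS model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic BCS functional in dimensions $d\le3$. For every
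reflection-symmetric pair interaction in the usual $L^p$ classes, we prove that
all minimizers are translation-invariant in an interval below the critical
temperature that does not depend on the period. The interaction need not be
radial, and the lowest eigenvalue of the linearized gap operator may have any
multiplicity. The restriction on the temperature cannot be removed: we construct
radial interactions with $s$-wave pairing for which translational symmetry is
broken at low temperatures.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Bardeen, Cooper and Schrieffer \cite{BCS} explains
superconductivity by the formation of pairs of fermions. With a local pair
potential $V$, it also describes superfluidity in cold Fermi gases.
Mathematically it is a minimization problem for a free energy, the BCS
functional, which is usually restricted to translation-invariant states. The
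Euler--Lagrange equation for the pair wave function $\alpha$ is then the gap
equation
\[
(K_T^\Delta+V)\alpha=0,\qquad \Delta=2V\alpha,
\]
where $K_T^\Delta$ is the Fourier multiplier $E/\tanh(E/2T)$ with
$E=((p^2-\mu)^2+|\hat\Delta(p)|^2)^{1/2}$. Pairing occurs exactly when the linear
operator $K_T+V$, obtained by setting $\Delta=0$, has a negative eigenvalue on
the space of pair wave functions \cite{HHSS}. This criterion underlies the
analysis of the weak coupling limit \cite{HS08,HLR} and the derivations of
Ginzburg--Landau theory \cite{FHSS,FL,FHO}. See \cite{HS16} for a review.

The restriction to translation-invariant states needs justification, since
minimizers of a nonlinear functional may have less symmetry than the functional
itself; see \cite{BLS} for lattice examples. It is justified if $\hat V\le0$
\cite{FHSS,HS16}. Beyond this case, the best result we know is that of Deuchert,
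Geisinger, Hainzl and Loss \cite{DGHL}. They consider radial $V\in L^2$ with an
integrability condition on $\hat V$. They prove translation invariance just below
the critical temperature $T_c$ if the lowest eigenvalue of $K_{T_c}+V$ is at most
twice degenerate ($d=2$) or simple ($d=3$). Their proof rests on the inequality
$K_T^\Delta+V\ge0$, and they show that this inequality fails whenever $V$ is
radial and $|\hat\alpha|$ is not. In particular, the method does not reach
three-dimensional pairs with nonzero angular momentum; see also \cite{HL}. The
Ginzburg--Landau expansions do not settle the matter either, because they are
only asymptotic. A recent discussion of the problem is in \cite{Roos}.

We prove two results. First, translational symmetry persists near $T_c$ in
dimensions one, two and three, without radial symmetry and without any condition
on the degeneracy. The proof replaces $K_T^\Delta$ by an operator that follows
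the local value of the order parameter, and all errors are small multiples of a
gradient term. Second, the symmetry can be broken at low temperatures, even for
interactions covered by \cite{DGHL}. We are not aware of an earlier example of
such symmetry breaking for this functional.

\section{Main Results}

Let $d\in\{1,2,3\}$ and let $\Lambda\subset\R^d$ be a Bravais lattice with unit
cell $\Omega$. We write $\fint$ for the mean over $\Omega$ and
$\Tro A=|\Omega|^{-1}\operatorname{Tr}[\chi_\Omega A\chi_\Omega]$ for the trace
per unit volume. A BCS state is a $\Lambda$-periodic operator
\[
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \overline\alpha&1-\overline\gamma\end{pmatrix},
\qquad 0\le\Gamma\le1,
\]
on $L^2(\R^d)\oplus L^2(\R^d)$. In particular $\alpha(x,y)=\alpha(y,x)$ and
$\alpha\alpha^*\le\gamma$. The set $\D$ of admissible states is defined by
$\Tro(1-\nabla^2)\gamma<\infty$. With $k=-\nabla^2-\mu$ and $\mu\in\R$, the BCS
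functional is
\begin{gather*}
\F(\Gamma)=\Tro k\gamma+\fint\int_{\R^d}V(x-y)|\alpha(x,y)|^2\td x\td y-TS(\Gamma),\\
S(\Gamma)=-\tfrac12\Tro[\Gamma\log\Gamma+(1-\Gamma)\log(1-\Gamma)].
\end{gather*}
Its restriction to translation-invariant states is denoted by $\Fti$ and does not
depend on $\Lambda$. We identify a function $f$ with the operator of convolution
by $f$. Its symbol is $\hat f(p)=\int e^{-ip\cdot x}f(x)\td x$, and $\td p$
includes the factor $(2\pi)^{-d}$. For bounded even $\hat\Delta$, let
$\Gamma^\Delta$ be the translation-invariant state with
\[
\hat\gamma=\frac12-\frac{k}{2K_T^\Delta},\qquad
\hat\alpha=-\frac{\hat\Delta}{2K_T^\Delta}.
\]
Then $\Gamma^0$ is the normal state.

We assume that $V$ is real and even, and that $V\in L^t(\R^d)$ for some finite
$t$ with
\begin{equation}\label{eq:V}
t\ge1\ \ (d=1),\qquad t>1\ \ (d=2),\qquad t\ge\tfrac32\ \ (d=3).
\end{equation}
As in \cite{DGHL}, we put
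$T_c=\inf\{T>0: K_T+V\ge0\text{ on }L^2(\R^d)\}$. If $T_c>0$, then zero is an
isolated eigenvalue of $K_{T_c}+V$ of finite multiplicity. The failure of
translation invariance is measured by
\[
[\alpha]^2=\int_{|h|\le1}\fint\int_{\R^d}
|\alpha(x+h,y+h)-\alpha(x,y)|^2\td x\td y\td h .
\]

\begin{theorem}\label{thm:1}
Let $V$ be as above with $T_c>0$. There are $\tilde T<T_c$ and $c>0$, depending
only on $V$ and $\mu$, such that for all $T\in[\tilde T,T_c]$, all lattices
$\Lambda$ and all $\Gamma\in\D$,
\begin{equation}\label{eq:main}
\F(\Gamma)\ge\min\Fti+c\,[\alpha]^2 .
\end{equation}
The functional $\F$ attains its infimum, and its minimizers are exactly those of
$\Fti$.
\end{theorem}

\begin{remark}
If $K_{T_c}+V$ has an even zero mode, then $T_c$ is the critical temperature of
$\Fti$, and the minimizers have $\alpha\ne0$ for $T<T_c$ \cite{HHSS,FL}. This is
the situation of \cite{DGHL}, as explained in \cite{Roos}. Further zero modes of
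either parity are allowed here. If all zero modes are odd, then pairing in $\Fti$
can set in only at a lower temperature, about which Theorem~\ref{thm:1} says
nothing.
\end{remark}

\begin{remark}
Theorem~\ref{thm:1} covers every even angular momentum in three dimensions, as
well as mixed $(s+d)$-wave pairing. The description of the minimizers of $\Fti$
by multi-component Ginzburg--Landau theory in \cite{FL} therefore applies to the
minimizers of $\F$. We do not obtain an explicit value of $\tilde T$.
\end{remark}

In the cases treated in \cite{DGHL}, we also recover the form of the minimizers,
now under the assumption \eqref{eq:V} that was anticipated there.

\begin{corollary}\label{cor}
In Theorem~\ref{thm:1}, let $V$ be radial. Suppose that the even zero modes of
$K_{T_c}+V$ are spanned by one radial function, in which case we put $\ell=0$, or
that $d=2$ and they are spanned by $e^{\pm i\ell\varphi}a(|x|)$ with $\ell\ne0$.
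Then for $T\in[\tilde T,T_c)$ there is a radial $\sigma\ne0$ such that, up to a
constant phase, the minimizers of $\F$ are given by
$\hat\alpha=e^{\pm i\ell\varphi}\sigma$ and a common radial $\hat\gamma$.
\end{corollary}

Our second result shows that neither Theorem~\ref{thm:1} nor the theorems of
\cite{DGHL} extend to all temperatures.

\begin{theorem}\label{thm:2}
Let $d\in\{1,2,3\}$ and $\mu>0$. There are a radial Schwartz function $V\le0$, a
cubic lattice $\Lambda$ and $T_1>0$ such that:
\begin{enumerate}
\item[(a)] $T_c>0$, and zero is a simple eigenvalue of $K_{T_c}+V$ with a radial
eigenfunction;
\item[(b)] $\inf_\D\F<\inf\Fti$ for all $0\le T<T_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The potential is a Gaussian well surrounded by a distant shell, and pairs can
form in either part. In a translation-invariant state the two amplitudes
interfere, which costs energy. In a suitable striped state they anticommute and
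do not interfere. Similar devices occur in the dimerized and flux phases of
lattice models \cite{AM}.
\end{remark}

\section{Preparations}\label{sec:prep}

In this section and the next, $T_c/2\le T\le T_c$, and the positive constants
$c,C$ depend only on $V$ and $\mu$. Let $\omega_n=\pi Tn$ for $n\ge1$. For
$s>-\omega_1^2$ we define
\begin{align*}
\kappa(s)&=\frac{\sqrt s}{\tanh(\sqrt s/2T)}
=2T+4T\sum_{n\text{ even}}\frac{s}{s+\omega_n^2},\\
\phi(s)&=-T\log\Big(2\cosh\frac{\sqrt s}{2T}\Big)
=\phi(0)-T\sum_{n\text{ odd}}\log\Big(1+\frac s{\omega_n^2}\Big).
\end{align*}
The function $\kappa$ is positive, increasing and concave, $\phi$ is convex, and
$\phi'=-1/(4\kappa)$. Moreover $K_T=\kappa(k^2)$ and
$\F(\Gamma^0)=\int(k/2+\phi(k^2))\td p$.

Let $R_n=(k^2+\omega_n^2)^{-1}$ and $w(x)=(1+x^2)^2$. Rescaling $p$ by
$\sqrt{\omega_n}$ and shifting the contour gives
$|R_n(x)|\le Cn^{d/2-2}e^{-c\sqrt n|x|}$. Hence
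\begin{equation}\label{eq:R}
\|R_n\|_{L^\infty}\le C,\qquad \|wR_n\|_{L^1}\le Cn^{-2},\qquad
\Tro R_n^2\le Cn^{-2}.
\end{equation}
For a periodic operator $B$ with $\|B\|<\omega_1^2$, the series
\begin{align}
M(B)&=4T\sum_{n\text{ even}}\omega_n^2\sum_{j\ge1}(-1)^{j+1}(R_nB)^jR_n,
\label{eq:M}\\
\Psi(B)&=T\sum_{n\text{ odd}}\sum_{j\ge2}(-1)^j\Big(1-\frac1j\Big)\Tro(R_nB)^j
\label{eq:Psi}
\end{align}
converge absolutely. For self-adjoint $B$, they are the resolvent expansions of
$\kappa(k^2+B)-\kappa(k^2)$ and of the (regularized) trace of
$\phi(k^2)-\phi(k^2+B)+B\phi'(k^2+B)$.

Our starting point is a variant of the relative entropy inequality of
\cite{HLS,FHSS}. The underlying scalar estimate is the same, but $B$ need not
come from any reference state.

\begin{lemma}\label{lem:trace}
Let $B$ be real, self-adjoint and periodic with $\|B\|<\omega_1^2$. For all
$\Gamma\in\D$,
\[
\F(\Gamma)-\F(\Gamma^0)\ge\Tro\alpha^*(K_T+M(B))\alpha
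+\fint\int V(x-y)|\alpha(x,y)|^2\td x\td y-\Psi(B).
\]
If $\Gamma=\Gamma^\Delta$ and $B$ is translation-invariant with $\hat B\ge0$,
then equality holds if and only if $\hat B=|\hat\Delta|^2$.
\end{lemma}

\begin{proof}
Let $\eta(u)=(\frac12+u)\log(\frac12+u)+(\frac12-u)\log(\frac12-u)$ for
$|u|\le\frac12$. Its power series shows that $\eta$ is a strictly convex function
of $u^2$. The tangent at $u^2=\frac14\tanh^2(\sqrt s/2T)$ gives, for $s\ge0$,
\begin{equation}\label{eq:tangent}
T\eta(u)\ge\kappa(s)u^2+\phi(s)-s\phi'(s),
\end{equation}
with equality only at that point. The inequality also holds for
$-\omega_1^2<s<0$, since then $\kappa(s)\le\kappa(0)$ and
$\phi(s)-s\phi'(s)\le\phi(0)$.

The interaction term occurs on both sides and may be omitted. We first compress
$\gamma$, $\alpha$ and $B$ to momenta $|p|\le m$ and work on that subspace, where
$\Tro$ is a finite trace. Put $g=\gamma-\frac12$ and $A=k^2+B$. The diagonal
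blocks of $(\Gamma-\frac12)^2$ are $g^2+\alpha\alpha^*$ and its complex
conjugate. Klein's inequality, applied to \eqref{eq:tangent} and the operators
$\Gamma-\frac12$ and $A\oplus A$, yields
\[
-TS(\Gamma)\ge\Tro\big[\kappa(A)(g^2+\alpha\alpha^*)+\phi(A)-A\phi'(A)\big].
\]
In addition,
\begin{equation}\label{eq:square}
\Tro\big[\kappa(A)g^2+kg-k^2\phi'(A)\big]
=\Tro\big|\kappa(A)^{1/2}g+\tfrac12\kappa(A)^{-1/2}k\big|^2\ge0 .
\end{equation}
Together these give
\[
\Tro k\gamma-TS(\Gamma)\ge\Tro\alpha^*(K_T+M(B))\alpha
+\Tro[k/2+\phi(k^2)]-\Psi(B)
\]
for the compressed operators.

Now let $m\to\infty$. The compressions of $B$ converge strongly, and the series
\eqref{eq:M} and \eqref{eq:Psi} converge uniformly in $m$. So all terms other
than the entropy converge. The compressed states, extended by $\gamma=\alpha=0$,
converge strongly to $\Gamma$. By Fatou's lemma, $S(\Gamma)$ is at most the lower
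limit of their entropies. This proves the inequality.

In the translation-invariant case the argument is pointwise in $p$. For
$\Gamma^\Delta$ we have $(\Gamma-\frac12)^2=\frac14\tanh^2(E/2T)$. Thus
\eqref{eq:tangent} is an equality exactly when $\hat B=|\hat\Delta|^2$, and then
\eqref{eq:square} vanishes as well.
\end{proof}

Next we perform a Lyapunov--Schmidt reduction of the translation-invariant
problem. Reductions near $T_c$ of a related kind appear in \cite{FL,FHO}. We need
an exact one, with pointwise bounds. Let $\Pi$ be the orthogonal projection onto
$\mathcal N=\ker(K_{T_c}+V)$, and let $P$ be the projection onto the subspace $N$
of even zero modes. We write $\Pi^\perp=1-\Pi$, and $|z|$ for the $L^2$-norm of
$z\in N$.

\begin{proposition}\label{prop:LS}
Let $\delta>0$ be small enough and $T_c-\delta^2\le T\le T_c$. For every
$\theta\in N$ with $|\theta|\le\delta$ there are a real even function $B_\theta$
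with $\hat B_\theta\ge0$ and a linear map $U_\theta$ from $N$ to the even
functions in $H^1(\R^d)$ with the following properties. Put
\[
H_\theta=K_T+M(B_\theta)+V,\qquad
Q_\theta(z)=\langle U_\theta z,H_\theta U_\theta z\rangle .
\]
\begin{enumerate}
\item[(a)] $PU_\theta z=z$, $H_\theta U_\theta z\in N$ and
$\|U_\theta z-z\|_2\le C\delta^2|z|$ for $z\in N$.
\item[(b)] There are even functions $b,\psi$ with
$\|(1+|x|)^2b\|_1+\|(1+|x|)^2\psi\|_2\le C$ such that, pointwise in $x$,
\begin{align*}
|B_\theta|&\le\delta^2b,&|B_\theta-B_{\theta'}|&\le\delta|\theta-\theta'|\,b,\\
|U_\theta z|&\le|z|\psi,&
|(U_\theta-U_{\theta'})z|&\le\delta|\theta-\theta'||z|\,\psi .
\end{align*}
\item[(c)] There is an admissible translation-invariant state $\Gamma_\theta$
with pair wave function $U_\theta\theta$ and
$\F(\Gamma_\theta)-\F(\Gamma^0)=Q_\theta(\theta)-\Psi(B_\theta)$. This expression
is continuous in $\theta$.
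\item[(d)] $Q_\theta(\theta)\ge c|\theta|^4-C(T_c-T)|\theta|^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: weighted spaces.} Let $r=2t/(t+1)$. By \eqref{eq:V} and Sobolev's
inequality, $L^r\subset H^{-1}$ and $V:H^1\to L^r$ is bounded. Approximating $V$
by test functions shows that $V:H^1\to H^{-1}$ is compact. The same statements
hold in the weighted spaces $X_w=\{f:wf\in X\}$.

All derivatives of $K_T(p)^{\pm1}$ are $O((1+p^2)^{\pm1})$, so
$K_T:H^1_w\to H^{-1}_w$ is an isomorphism. Hence $K_{T_c}+V:H^1_w\to H^{-1}_w$ is
Fredholm of index zero. Its kernel lies in $\mathcal N$, and its range is
annihilated by $\mathcal N$. Counting dimensions, we find that the kernel is
$\mathcal N$ and that the range is the annihilator of $\mathcal N$. The same
argument with $w^2$ in place of $w$ shows that $\mathcal N\subset L^r_w$.

Let $\A$ be the space of even functions in $L^r_w$. By H\"older's inequality,
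$\|(1+|x|)^2f\|_1\le C\|f\|_\A$. Since $w(x)\le C(w(x-y)+w(y))$, Young's
inequality shows that $\A$ is a convolution algebra and that convolution with an
element of $\A$ maps $H^1_w$ boundedly into $L^r_w+L^2_w\subset H^{-1}_w$. By
\eqref{eq:R} and \eqref{eq:M}, $M$ maps a neighborhood of zero in $\A$
holomorphically into $\A$, with $\|M(B)\|_\A\le C\|B\|_\A$.

\emph{Step 2: the linear problem.} All derivatives of $K_T(p)-K_{T_c}(p)$ are
$O(T_c-T)$. Suppose that $T_c-T$ and $\|B\|_\A$ are small. By Step 1 and a
Neumann series, for each $z\in N$ there is a unique even $U(B)z\in H^1_w$ with
\[
PU(B)z=z,\qquad(1-P)(K_T+M(B)+V)U(B)z=0 .
\]
It is holomorphic in $B$, and
$\|U(B)z-z\|_{H^1_w}\le C(T_c-T+\|B\|_\A)|z|$. Define
\[
D(B)z=-2(K_T+M(B))U(B)z=2VU(B)z-2P(K_T+M(B)+V)U(B)z .
\]
The second expression shows that $D(B):N\to\A$ is bounded and holomorphic in $B$.

\emph{Step 3: the fixed point.} Choose a real orthonormal basis of $N$ and write
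$\theta=u+iv$ with real coordinate vectors $u,v$. Consider the equation
\begin{equation}\label{eq:fix}
B=(D(B)u)*(D(B)u)+(D(B)v)*(D(B)v).
\end{equation}
For complex $u,v$ in a fixed small polydisc, the right side is a contraction on a
small ball in $\A$, uniformly in $T$. The fixed point $B_\theta$ is therefore
bounded and holomorphic in $(u,v)$, vanishes to second order at zero, and is real
for real $u,v$. Put $U_\theta=U(B_\theta)$. This gives (a).

By Cauchy's estimates, $B_\theta=\sum_{|\nu|\ge2}b_\nu\,(u,v)^\nu$ with
$\|b_\nu\|_\A\le C\epsilon^{-|\nu|}$ for a fixed $\epsilon>0$. The first line of
(b) follows with $b=\sum_\nu|\nu|(\epsilon/2)^{|\nu|-2}|b_\nu|$. The second line
follows in the same way from the $H^1_w$-valued power series of $U_\theta z$,
which has no linear term.

\emph{Step 4: the states.} Let $\Delta=D(B_\theta)\theta$ and
$\alpha=U_\theta\theta$. For real $u,v$, the symbols of $D(B_\theta)u$ and
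$D(B_\theta)v$ are real. So \eqref{eq:fix} says that
$\hat B_\theta=|\hat\Delta|^2$, and the definition of $D$ says that
$\hat\alpha=-\hat\Delta/(2K_T^\Delta)$. We set $\Gamma_\theta=\Gamma^\Delta$.
This state is admissible, because $\alpha\in H^1$ and
$\hat\gamma\le2|\hat\alpha|^2+\frac12\cosh^{-2}(E/2T)$ where $k>0$. Now (c) is
the equality case of Lemma~\ref{lem:trace}.

Finally, $\kappa'(s)\ge c(1+s)^{-1/2}$ for $s\ge0$. By concavity, the symbol of
$M(B_\theta)$ is at least $c|\hat\Delta|^2/(1+p^2)\ge c|\hat\alpha|^2$. Since
$K_{T_c}+V\ge0$, we obtain
\[
Q_\theta(\theta)\ge c\|\hat\alpha\|_4^4-C(T_c-T)|\theta|^2 .
\]
Fourier transforms of $H^1$ functions lie in $L^{4/3}$ for $d\le3$. Hence
$|\theta|=|P\alpha|\le C\|\hat\alpha\|_4$, and (d) follows.
\end{proof}

\section{Proof of Theorem \ref{thm:1} and Corollary \ref{cor}}

For a periodic function $F=\sum_qF_qe^{iq\cdot y}$ with values in a Hilbert
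space, put
\[
\|F\|^2=\fint\|F(y)\|^2\td y,\qquad
[F]^2=\int_{|h|\le1}\|F(\cdot+h)-F\|^2\td h .
\]
Let $m(q)=\min\{|q|,1\}$. Parseval's identity gives, uniformly in the lattice,
\begin{equation}\label{eq:semi}
c[F]^2\le\sum_qm(q)^2\|F_q\|^2\le C[F]^2,\qquad
\|F(\cdot+a)-F\|\le C(1+|a|)[F].
\end{equation}

Let $\delta\le1$ and $T$ be as in Proposition~\ref{prop:LS}, and let
$\Gamma\in\D$. Following \cite{FHSS}, we view $\alpha$ as a family of functions
of the relative coordinate and project onto the zero modes:
\[
f_y(x)=\alpha(y+x,y),\qquad z(y)=Pf_y .
\]
Then $\fint\|f_y\|_{H^1}^2\td y<\infty$ and $[z]\le[f]=[\alpha]$. We have no
pointwise bound on $z$, so we truncate it. Define
\[
\tau(y)=\max\{\delta,|z(y)|\},\quad\theta(y)=\frac{\delta z(y)}{\tau(y)},\quad
\beta_y=U_{\theta(y)}z(y),\quad\zeta_y=f_y-\beta_y .
\]
Note that $P\zeta_y=0$. Let primes denote evaluation at $y'$. The identity
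$\tau(\theta-\theta')=\delta(z-z')+(\tau'-\tau)\theta'$ gives
\begin{equation}\label{eq:trunc}
\tau|\theta-\theta'|\le2\delta|z-z'| .
\end{equation}
Together with Proposition~\ref{prop:LS}(a) and (b), this implies
\begin{equation}\label{eq:beta}
|\beta_y(x)|\le\tau(y)\psi(x),\quad
|\beta_y(x)-\beta_{y'}(x)|\le3|z-z'|\psi(x),\quad[\beta-z]\le C\delta^2[z].
\end{equation}

We first show that the spectral gap controls both $\zeta$ and the variation of
$\alpha$. As in \cite[Section 5]{FHSS}, this comes from the symmetry of $\alpha$.

\begin{lemma}\label{lem:gap}
For small $\delta$, we have $\|\zeta\|^2+[f]^2\le C\|\Pi^\perp\zeta\|^2$.
\end{lemma}

\begin{proof}
The symmetry of $\alpha$ reads $f_y(x)=f_{y+x}(-x)$. Hence the Fourier
coefficient $g=f_q$ satisfies $g(x)=e^{iq\cdot x}g(-x)$. For its even and odd
parts $g^\pm$, this means
\begin{equation}\label{eq:sym}
\cos(q\cdot x/2)\,g^-=i\sin(q\cdot x/2)\,g^+ .
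\end{equation}
We claim that \eqref{eq:sym} implies, for all $q\in\R^d$ and $g\in L^2$,
\begin{equation}\label{eq:claim}
\|g^-\|+m(q)\|g^+\|\le C\big(\|\Pi^\perp g^-\|+m(q)\|\Pi^\perp g^+\|\big).
\end{equation}
Otherwise there are $q_n\ne0$ and $g_n$ for which the left side is one and the
bracket tends to zero. Since $\dim\mathcal N<\infty$, we may assume that
$m(q_n)g_n^+\to u$ and $g_n^-\to v$ in $L^2$, with $u,v\in\mathcal N$ not both
zero. Passing to a subsequence, we are in one of three cases.

If $q_n\to0$ and $q_n/|q_n|\to e$, then \eqref{eq:sym} gives
$v=\frac i2(e\cdot x)u$. Since $u$ and $v$ are both zero modes,
$(e\cdot\nabla K_{T_c})\hat u=0$. Hence $u=v=0$.

If $q_n\to q\ne0$, then $g_n\to g\ne0$, and both $g(-x)$ and $e^{iq\cdot x}g(-x)$
are zero modes. This forces $K_{T_c}(p+q)=K_{T_c}(p)$ on a set of positive
measure, which is false.

If $|q_n|\to\infty$, then $g_n\to g\ne0$, whereas $g_n=e^{iq_n\cdot x}g_n(-x)$
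tends weakly to zero.

Each case is contradictory, so \eqref{eq:claim} holds. Squaring it and summing
over $q$ gives
\[
\|f^-\|^2+[f]^2\le C\big(\|\Pi^\perp f^-\|^2+[\Pi^\perp f^+]^2\big).
\]
Now $\zeta^-=f^-$, $\Pi^\perp\zeta^+=\zeta^+$ and
$\Pi^\perp f^+=\zeta^++(\beta-z)$. By \eqref{eq:beta}, we obtain
$\|\zeta\|^2+[f]^2\le C\|\Pi^\perp\zeta\|^2+C\delta^4[f]^2$. The last term can be
absorbed.
\end{proof}

We will apply Lemma~\ref{lem:trace} to the operator $B$ with kernel
\begin{equation}\label{eq:B}
B(x,x')=B_{\theta((x+x')/2)}(x-x').
\end{equation}
It is real, symmetric and periodic, and $\|B\|\le C\delta^2$ by the Schur test.
To compare it with the operators $B_{\theta(y)}$, we use a scalar estimate. Its
second part expresses that terms of first order in the variation of $z$ cancel by
reflection symmetry.

\begin{lemma}\label{lem:scalar}
Let $u,v,F_1,\dots,F_j$ be periodic functions such that, for all $y,y'$,
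\[
|u|,|v|\le\tau,\quad|u-u'|,|v-v'|\le|z-z'|,\quad
|F_i|\le\delta^2,\quad|F_i-F_i'|\le\delta|\theta-\theta'| .
\]
For $a=(a_1,\dots,a_j)\in\R^{dj}$, put $A=1+\max_i|a_i|$ and
$G_a(y)=\prod_iF_i(y+a_i)-\prod_iF_i(y)$. Then
\[
\|\tau G_a\|\le Cj\delta^{2j}A[z],\qquad
\Big|\fint uv\,(G_a+G_{-a})\td y\Big|\le Cj^2\delta^{2j}A^2[z]^2 .
\]
\end{lemma}

\begin{proof}
Let $D_iF=F(\cdot+a_i)-F$. By \eqref{eq:trunc},
\begin{equation}\label{eq:diff}
\big(\tau(y)+\tau(y+a_i)\big)|D_iF_i(y)|\le4\delta^2|D_iz(y)| .
\end{equation}
The first bound follows by telescoping and \eqref{eq:semi}.

Telescoping twice, we write $G_a$ as $\sum_iD_iF_i\prod_{l\ne i}F_l$ plus at most
$j^2$ terms. Each of these is a product of two differences and $j-2$ factors
bounded by $\delta^2$. Since $|uv|\le\tau^2$, they obey the second bound by
\eqref{eq:diff}, \eqref{eq:semi} and the Cauchy--Schwarz inequality. For the
remaining terms, let $Y_i=uv\prod_{l\ne i}F_l$. The contributions of $a$ and $-a$
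add up to
\[
\fint Y_i(y)\big(F_i(y+a_i)+F_i(y-a_i)-2F_i(y)\big)\td y
=-\fint D_iY_i\,D_iF_i\td y .
\]
By \eqref{eq:trunc},
$|D_iY_i(y)|\le Cj\delta^{2j-2}(\tau(y)+\tau(y+a_i))|D_iz(y)|$. Another use of
\eqref{eq:diff} and \eqref{eq:semi} completes the proof.
\end{proof}

For an operator $X$, let $X^{(y)}$ have the kernel $X(y+x,y+x')$. Then
$\Tro\alpha^*X\alpha=\fint\langle f_y,X^{(y)}f_y\rangle\td y$.

\begin{proposition}\label{prop:freeze}
Let $B$ be given by \eqref{eq:B} and let $X_y=M(B)^{(y)}-M(B_{\theta(y)})$. For
small $\delta$,
\[
\Big|\fint\langle f_y,X_yf_y\rangle\td y\Big|
+\Big|\Psi(B)-\fint\Psi(B_{\theta(y)})\td y\Big|
\le C\delta^2\big(\|\zeta\|^2+[z]^2\big).
\]
\end{proposition}

\begin{proof}
We insert $f=\beta+\zeta$. The operator $X_y$ is self-adjoint with
$\|X_y\|\le C\delta^2$, which bounds the term quadratic in $\zeta$. For the other
terms, consider the summand $(R_nB)^jR_n$ of \eqref{eq:M}. Its contribution to
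the kernel $X_y(x_0,x_{2j+1})$ is, up to its coefficient,
\begin{equation}\label{eq:chain}
\int\prod_{i=0}^jR_n(x_{2i}-x_{2i+1})\prod_{i=1}^jb(x_{2i-1}-x_{2i})\;G_a(y)
\td x_1\cdots\td x_{2j}.
\end{equation}
Here $a_i=(x_{2i-1}+x_{2i})/2$ and
$F_i(y)=(B_{\theta(y)}/b)(x_{2i-1}-x_{2i})$, with $0/0=0$. By
Proposition~\ref{prop:LS}(b) and \eqref{eq:beta}, Lemma~\ref{lem:scalar} applies
to these $F_i$ and to
\[
u(y)=\frac{\overline{\beta_y(x_0)}}{3\psi(x_0)},\qquad
v(y)=\frac{\beta_y(x_{2j+1})}{3\psi(x_{2j+1})}.
\]
Moreover,
\[
A\le(1+|x_{2j+1}|)\prod_{l=0}^{2j}(1+|x_l-x_{l+1}|).
\]

Consider first $\fint\langle\beta_y,X_y\beta_y\rangle\td y$. The substitution
$x_l\mapsto-x_l$ for all $l$ changes $a$ to $-a$ and leaves everything else
unchanged. So we may replace $G_a$ by $\frac12(G_a+G_{-a})$. We integrate over
$y$ using the second bound of Lemma~\ref{lem:scalar}, and then over the $x_l$
using Young's inequality and \eqref{eq:R}. The result is at most
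$C^j\delta^{2j}n^{-2j-2}[z]^2$.

In $\fint\langle\zeta_y,X_y\beta_y\rangle\td y$ we use instead the
Cauchy--Schwarz inequality in $y$ and the first bound of Lemma~\ref{lem:scalar}.
Young's inequality then gives $C^j\delta^{2j}n^{-2j-2}\|\zeta\|[z]$. After
multiplication by $4T\omega_n^2$, both bounds can be summed over $n$ and $j\ge1$,
and the sums are of the required size.

For $j\ge2$, the difference
$\Tro(R_nB)^j-\fint\Tro(R_nB_{\theta(y)})^j\td y$ is the mean over $y$ of an
integral like \eqref{eq:chain}. Now $x_0=x_{2j}=0$ and the last factor $R_n$ is
absent. We symmetrize as before and apply Lemma~\ref{lem:scalar} with
$u=v=\delta$. We bound $R_n(x_0-x_1)$ by its supremum and use
$A\le\prod_{l=1}^{2j-1}(1+|x_l-x_{l+1}|)$. This gives
$C^j\delta^{2j-2}n^{-2j+2}[z]^2$, whose sum over $n$ and $j\ge2$ is at most
$C\delta^2[z]^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
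Lemma~\ref{lem:trace} and Proposition~\ref{prop:freeze} give
\[
\F(\Gamma)-\F(\Gamma^0)\ge
\fint\big(\langle f_y,H_{\theta(y)}f_y\rangle-\Psi(B_{\theta(y)})\big)\td y
-C\delta^2\big(\|\zeta\|^2+[z]^2\big).
\]
Since $H_\theta\beta_y\in N$ and $P\zeta_y=0$, we have
\begin{equation}\label{eq:split}
\langle f_y,H_\theta f_y\rangle
=Q_\theta(z)+\langle\zeta_y,H_\theta\zeta_y\rangle,
\qquad H_\theta\ge c\,\Pi^\perp-C\delta^2 .
\end{equation}
Also $Q_\theta(z)=(\tau/\delta)^2Q_\theta(\theta)$. We now fix $\delta$ so small
that Lemma~\ref{lem:gap} absorbs all terms of order $\delta^2$. With
Proposition~\ref{prop:LS}(c), we arrive at
\begin{equation}\label{eq:final}
\F(\Gamma)\ge\fint\F(\Gamma_{\theta(y)})\td y
+\fint\Big(\frac{\tau^2}{\delta^2}-1\Big)Q_\theta(\theta)\td y
+c\big(\|\zeta\|^2+[\alpha]^2\big).
\end{equation}
By Proposition~\ref{prop:LS}(d), we can choose $\tilde T\in[T_c-\delta^2,T_c)$
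such that $Q_\theta(\theta)>0$ whenever $|\theta|=\delta$ and
$\tilde T\le T\le T_c$. The second integrand in \eqref{eq:final} then vanishes
where $|z|\le\delta$ and is positive elsewhere. Hence
\[
\F(\Gamma)\ge\min_{|\theta|\le\delta}\F(\Gamma_\theta)+c[\alpha]^2 .
\]
The states $\Gamma_\theta$ are translation-invariant, so this minimum equals both
$\min\Fti$ and $\min\F$. This proves \eqref{eq:main}. No constant depends on
$\Lambda$.

If $\Gamma$ is a minimizer, then \eqref{eq:final} shows that $\zeta=0$ and that
$z$ is a constant with $|z|\le\delta$. It also shows that $\Gamma_z$ is a
minimizer. The states $\Gamma$ and $\Gamma_z$ have the same pair wave function
$U_zz$. By strict concavity of the entropy, their average would have lower energy
unless $\Gamma=\Gamma_z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $z_+\in N$ be normalized with angular momentum $\ell$. By uniqueness of the
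fixed point in \eqref{eq:fix}, the map $\theta\mapsto B_\theta$ is
$O(d)$-covariant and invariant under phase changes. Thus $B_{sz_+}$ is radial.
Since $O(d)$ acts irreducibly on $N$, we have $Q_{sz_+}(z)=\lambda(s)|z|^2$ with
a continuous function $\lambda$. We know that $\lambda(\delta)>0$. For $T<T_c$,
the splitting \eqref{eq:split} gives
$\lambda(0)\le\langle z_+,(K_T+V)z_+\rangle<0$.

So there is $\theta_*=s_*z_+\ne0$ with $Q_{\theta_*}=0$, and then
$H_{\theta_*}\ge0$ on even functions. By Lemma~\ref{lem:trace} with
$B=B_{\theta_*}$, the state $\Gamma_{\theta_*}$ minimizes $\Fti$. Write its pair
wave function as $\hat\alpha=e^{i\ell\varphi}\sigma$. Any other minimizer is some
$\Gamma_\theta$ and gives equality in that lemma. Hence $B_\theta=B_{\theta_*}$,
which fixes $\hat\gamma$ and $|\hat\alpha|=|\sigma|$. It also gives
$U_\theta=U_{\theta_*}$, so that
$\hat\alpha=(c_+e^{i\ell\varphi}+c_-e^{-i\ell\varphi})\sigma$. The bracket has
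modulus one only if it is a constant phase times $e^{\pm i\ell\varphi}$. By
symmetry, all these choices occur.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

Let $V_0(x)=-\lambda e^{-x^2}$ with $\lambda>0$, and let $T_0$ be its critical
temperature. Since $V_0$ is a radial Schwartz function with $\hat V_0<0$, the
following results apply (\cite{HS08} for $d=3$, \cite{HLR} for $d=1,2$). We have
$T_0>0$. At $T=0$, the functional $\Fti$ has a radial minimizer with
$|\hat\alpha|=|\hat\Delta|/(2E)$ and continuous $\hat\Delta$. As $\lambda\to0$,
the ratio $\inf_pE(p)/T_0$ tends to $\pi e^{-\gamma_{\rm E}}\approx1.76$, where
$\gamma_{\rm E}$ is Euler's constant. We may therefore fix $\lambda$ and a number
$v$ with
\begin{equation}\label{eq:v}
\inf_pE(p)<v<2T_0 .
\end{equation}
By the Perron--Frobenius theorem in momentum space, the kernel of $K_{T_0}+V_0$
is spanned by a radial function $a$.

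Choose a radial $W\in C_c^\infty(\{\frac12<|x|<2\})$ with $-v\le W\le0$ and
$W=-v$ on the unit sphere. Our potential will be
\[
V_L=V_0+W_L,\qquad W_L(x)=W(x/L),
\]
for large $L$.

\begin{lemma}\label{lem:a}
For large $L$, the potential $V_L$ has property (a) of Theorem~\ref{thm:2}.
\end{lemma}

\begin{proof}
We claim that the form $K_{T_0}+V_L$ is strictly positive on $a^\perp$ for large
$L$. Otherwise there are normalized $f_L\perp a$ on which it is nonpositive,
along a sequence $L\to\infty$. They are bounded in $H^1$, so we may write
$f_L=f+r_L$ with $f\perp a$ and $r_L\rightharpoonup0$ in $H^1$. Then
\begin{align*}
\langle f_L,(K_{T_0}+V_L)f_L\rangle
&=\langle f,(K_{T_0}+V_0)f\rangle+\langle r_L,(K_{T_0}+W_L)r_L\rangle+o(1)\\
&\ge c\|f\|^2+(2T_0-v)\|r_L\|^2+o(1),
\end{align*}
which is a contradiction. Since $V_L\le V_0$, we have $T_c\ge T_0$, so
$K_{T_c}+V_L$ is also strictly positive on $a^\perp$. Its kernel is thus
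one-dimensional, $O(d)$-invariant and not orthogonal to $a$. Hence it is radial.
\end{proof}

From now on $T=0$. In $\Fti$ we may assume that $\hat\gamma$ is even, by
averaging a state with its reflection. Minimizing over $\hat\gamma$ under the
constraint $|\hat\alpha|^2\le\hat\gamma(1-\hat\gamma)$ leaves
\[
\E_L(\alpha)=\int G(p,|\hat\alpha|^2)\td p+\int V_L|\alpha|^2\td x,\qquad
G(p,\rho)=\frac k2-\frac{|k|}2\sqrt{1-4\rho},
\]
defined for even $\alpha\in H^1$ with $|\hat\alpha|\le\frac12$. Note that
$G(p,\rho)-G(p,0)-|k|\rho-|k|\rho^2$ is nonnegative and convex in $\rho$. We
compare $\E_L$ with the relaxed functional
\[
\E(\alpha,\rho)=\int\big(G(p,\rho)-v(\rho-|\hat\alpha|^2)\big)\td p
+\int V_0|\alpha|^2\td x .
\]
Here $\alpha$ and $\rho$ are even, $|\hat\alpha|^2\le\rho\le\frac14$ and
$\int p^2\rho\td p<\infty$. The difference $\rho-|\hat\alpha|^2$ describes pairs
in the shell. Let $e=\inf\E$, which is finite.

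\begin{lemma}\label{lem:both}
If $\E(\alpha,\rho)=e$, then $0<|\hat\alpha|^2<\rho$ on a set of positive
measure.
\end{lemma}

\begin{proof}
First, $\rho\ne|\hat\alpha|^2$. Among pairs with $\rho=|\hat\alpha|^2$, the
functional $\E$ is minimized by the minimizer for $V_0$ recalled above. There
$\partial_\rho G=E$ wherever $k\ne0$. By \eqref{eq:v}, a small increase of $\rho$
on a compact subset of $\{E<v,\ k\ne0\}$ lowers $\E$.

Second, $\alpha\ne0$. The functional $\E(0,\cdot)$ is minimized by
$\rho_1=\frac14(1-k^2/v^2)_+$. For even $f$ with $\hat f$ bounded and compactly
supported, dominated convergence gives, as $s\to0$,
\[
\E\big(sf,\max\{\rho_1,s^2|\hat f|^2\}\big)-\E(0,\rho_1)
=s^2\langle f,(\max\{|k|,v\}+V_0)f\rangle+o(s^2).
\]
By \eqref{eq:v}, $\max\{|k|,v\}<K_{T_0}$ pointwise. So the form on the right is
negative if $f$ is close to $a$ in $H^1$.

Third, $Z=\{\hat\alpha=0,\ \rho>0\}$ is a null set. Indeed,
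$g=\widehat{V_0\alpha}$ is real-analytic and not identically zero, so $g\ne0$
almost everywhere. Adding $-s\chi_Z\sqrt\rho\,g/|g|$ to $\hat\alpha$ respects the
constraints for $0<s\le1$ and changes $\E$ by
$-2s\int_Z\sqrt\rho\,|g|\td p+O(s^2)$.

The first and third statements together prove the lemma.
\end{proof}

\begin{proposition}\label{prop:upper}
For $V=V_L$ and $\Lambda=2L\Z^d$, we have
$\limsup_{L\to\infty}\inf_\D\F\le e$.
\end{proposition}

\begin{proof}
Given $(\alpha,\rho)$, define even functions $\gamma$ and $\beta$ by
\[
\hat\gamma=\tfrac12-\tfrac12\operatorname{sgn}(k)\sqrt{1-4\rho},\qquad
\hat\beta=\sqrt{\rho-|\hat\alpha|^2}\;\hat\alpha/|\hat\alpha|,
\]
where the phase is taken to be one if $\hat\alpha=0$. On $L^2(\R^d)\otimes\C^2$
put
\[
\tilde\gamma=\begin{pmatrix}\gamma&0\\0&\gamma\end{pmatrix},\qquad
\tilde\alpha=\begin{pmatrix}\alpha&\beta\\ \beta&-\alpha\end{pmatrix}.
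\]
Since $\hat\alpha$ and $\hat\beta$ have the same phase, the symbols of
$\tilde\alpha\tilde\alpha^*$ and $\tilde\alpha^*\tilde\alpha$ are both the scalar
$\rho=\hat\gamma(1-\hat\gamma)$. So the block operator $\tilde\Gamma$ built from
$(\tilde\gamma,\tilde\alpha)$ is a projection.

We place the two components in adjacent slabs. Let $\chi\in C_c^\infty(0,L)$
satisfy $0\le\chi\le1$, $\chi=1$ on $[1,L-1]$ and $|\chi'|\le2$. Put
$\chi_j(x)=\chi(x_1-2jL)$ and $h=(L,0,\dots,0)$, and define
\[
Y_j(f,g)=\chi_jf+(\chi_jg)(\cdot-h),\qquad j\in\Z .
\]
These are real contractions with mutually orthogonal ranges. Hence
$\gamma_L=\sum_jY_j\tilde\gamma Y_j^*$ and $\alpha_L=\sum_jY_j\tilde\alpha Y_j^*$
define a $\Lambda$-periodic BCS state, namely
$\sum_jY_j\tilde\Gamma Y_j^*+\operatorname{diag}(0,1-\sum_jY_jY_j^*)$.

Its kinetic energy is $\int k\hat\gamma\td p+O(1/L)=\int G(p,\rho)\td p+O(1/L)$.
With $c_L(x)=L^{-1}\int\chi(s)^2\chi(s+x_1)^2\td s$, its interaction energy is
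\[
\int c_L(x)\Big(V_L(x)|\alpha(x)|^2
+\frac{V_L(x+h)+V_L(x-h)}2\,|\beta(x)|^2\Big)\td x .
\]
As $L\to\infty$, we have $c_L\to1$, $V_L(x)\to V_0(x)$ and $V_L(x\pm h)\to-v$,
pointwise and boundedly. The total energy therefore tends to $\E(\alpha,\rho)$.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $\liminf_{L\to\infty}\inf\E_L>e$.
\end{proposition}

\begin{proof}
Suppose that $\E_L(\alpha_L)\le e+o(1)$ along a sequence $L\to\infty$. We pass to
subsequences freely.

\emph{Step 1: compactness.} Let $\rho_L=|\hat\alpha_L|^2\le\frac14$. The
potentials are uniformly bounded, so $\alpha_L$ is bounded in $H^1$. We may
assume that $\alpha_L=\alpha+r_L$ with $r_L\rightharpoonup0$ in $H^1$, and that
$\rho_L\to\rho$ weak-$*$ in $L^\infty$. Then $|\hat\alpha|^2\le\rho\le\frac14$.
Since $\int p^2\rho_L\td p$ is bounded, we also have
$\|r_L\|^2\to\int(\rho-|\hat\alpha|^2)\td p$. Furthermore,
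\[
\int V_L|\alpha_L|^2=\int V_0|\alpha|^2+\int W_L|r_L|^2+o(1).
\]
Weak lower semicontinuity, applied to the convex integrand
$G(p,\rho)-G(p,0)-|k|\rho^2\ge0$, now gives
\[
\E_L(\alpha_L)\ge\E(\alpha,\rho)+\int|k|(\rho_L-\rho)^2\td p
+\int(W_L+v)|r_L|^2\td x+o(1).
\]
Hence $\E(\alpha,\rho)=e$, and both integrals tend to zero. It follows that
$\rho_L\to\rho$ in $L^1$, and that the $L^2$-norm of $r_L$ outside
$\{L/2<|x|<2L\}$ tends to zero.

\emph{Step 2: blow-up.} Let $\psi\in C_c^\infty(\R^d\setminus\{0\})$ equal one on
$\{\frac12\le|x|\le2\}$, and put $s_L=\psi(\cdot/L)r_L$. Then
$\|s_L-r_L\|_2\to0$. Also $|\hat s_L|\le C$, because $|\hat r_L|\le1$. By Step 1
and the continuity of translations in $L^1$ and $L^2$,
\[
\iint\Big|\,|\hat\alpha(p)+\hat s_L(p+\xi/L)|^2-\rho(p)\Big|\,
e^{-|\xi|}\td\xi\td p\to0 .
\]
Along a subsequence, the $\xi$-integral tends to zero for almost every $p$. By
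Lemma~\ref{lem:both}, we can fix such a $p$ with $0<|\hat\alpha(p)|^2<\rho(p)$.

The functions $\xi\mapsto\hat s_L(p+\xi/L)$ are uniformly bounded, and their
Fourier transforms are supported in a fixed compact set that avoids the origin.
By Bernstein's inequality and the Arzel\`a--Ascoli theorem, a subsequence
converges locally uniformly to a function $g$ with the same two properties. The
function $u=\hat\alpha(p)+g$ satisfies $|u|^2=\rho(p)$ on $\R^d$.

\emph{Step 3: rigidity.} By the Paley--Wiener theorem, $u$ extends to an entire
function of exponential type. The identity
$u(\xi)\overline{u(\overline\xi)}=\rho(p)$ persists on $\C^d$, so $u$ has no
zeros. A zero-free entire function of exponential type is the exponential of an
affine function. As $u$ is bounded on $\R^d$, its Fourier transform is supported
at a single point. This point is the origin, because $\hat\alpha(p)\ne0$ and the
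Fourier transform of $g$ vanishes near the origin. Thus $g=0$ and
$\rho(p)=|\hat\alpha(p)|^2$, which contradicts the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Take $V=V_L$ and $\Lambda=2L\Z^d$ with $L$ large. Part (a) is Lemma~\ref{lem:a}.
Propositions~\ref{prop:upper} and \ref{prop:lower} give (b) at $T=0$. Since
$S\ge0$, the infimum of $\F$ is nonincreasing in $T$. The infimum of $\Fti$ is a
finite concave function of $T\in[0,\infty)$, so its lower limit as $T\to0$ is at
least its value at $T=0$. The strict inequality therefore persists for small
$T>0$.
\end{proof}

\end{document}
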